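\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all,cmtip]{xy}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}
\newcommand{\Vect}{\mathbf{Vect}}
\newcommand{\Cat}{\mathbf{DGCat}}
\newcommand{\lmod}{\text{-}\mathrm{mod}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\CC}{\mathbb C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\tN}{\widetilde{\mathcal N}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\bs}{\backslash}

\title{Categorical Highest Weights via Retracts}
\author{Claude}
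\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ben-Zvi, Gunningham and Orem that, for a complex reductive group $G$, the monoidal categories $\cD(G)$ and $\cD(N\bs G/N)$ are Morita equivalent. The proof rests on a categorical form of the full idempotent criterion for rings. Its hypothesis is checked using the Mayer--Vietoris triangle and the nonvanishing of the Euler characteristic of the flag variety. Monadic descent, 1-affineness and the decomposition theorem are not used.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Morita equivalences}
Let $G$ be a complex reductive group, $B$ a Borel subgroup, $N=[B,B]$ and $H=B/N$. A finite dimensional representation of a connected such group is determined by its highest weight vectors, that is, by its $N$-invariants with their $H$-action. For finite and $p$-adic groups the corresponding statement is false, because cuspidal representations are invisible to the principal series.

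The statement becomes true again for actions on categories. A \emph{de Rham $G$-category} is a module over $\cD(G)$, the DG category of $\cD$-modules on $G$ under convolution. Gaitsgory \cite{G} showed that a module over the quasicoherent version $QC(G)$ is determined by its invariants. Beraldo \cite{Be} deduced that a de Rham $G$-category is determined by its weak invariants, as a module over the category $HC_G$ of Harish-Chandra bimodules. Ben-Zvi, Gunningham and Orem then proved the following highest weight theorem and its corollary \cite{BGO}.

\begin{theorem}\label{thm:main}
The bimodule $\cD(G/N)$ defines a Morita equivalence between $\cD(G)$ and $\cD(N\bs G/N)$. That is, the functor
\[
\cD(G/N)\otimes_{\cD(N\bs G/N)}(-)\colon\ \cD(N\bs G/N)\lmod\longrightarrow \cD(G)\lmod
\]
is an equivalence.
\end{theorem}

\begin{corollary}\label{cor:main}
The monoidal categories $\cD(G)$, $\cD(N\bs G/N)$, $\cD_H(N\bs G/N)_H$ and $HC_G$ are Morita equivalent. Here a subscript $H$ denotes weak equivariance.
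\end{corollary}

The proof in \cite{BGO} resolves the relevant tensor product by a bar complex, passes to right adjoints, checks the Beck--Chevalley conditions and applies monadic descent. It needs duality data for $\cD(G/N)$ over both $\cD(G)$ and $\cD(H)$, and the identification of tensor products over these categories with $\cD$-modules on quotient stacks, obtained there from 1-affineness. It ends with an appeal to Springer theory. Our purpose is to prove Theorem \ref{thm:main} without these tools.

The model is a fact about rings \cite[\S18]{Lam}. If $e$ is an idempotent in a ring $A$, then $Ae$ is a retract of $A$. It defines a Morita equivalence between $A$ and $eAe$ as soon as $1=\sum a_ieb_i$, that is, as soon as $1$ is in the image of a module map $(eA)^{\oplus n}\to A$.

Now let $A$ be a monoidal DG category and $M$ a left $A$-module. Put $M^\vee=\Hom_A(M,A)$, and let $\cH(M)$ be $\End_A(M)$, acting on $M$ from the right. Say that a right $A$-module is \emph{built from $M^\vee$} if it belongs to the smallest class that is closed under colimits and contains $S\otimes M^\vee$ for every DG category $S$. Such modules replace $(eA)^{\oplus n}$ in our criterion.

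\begin{theorem}\label{thm:morita}
Let $M$ be a retract of the left $A$-module $A$. Suppose there are a right $A$-module $P$ built from $M^\vee$, an $A$-linear functor $m\colon P\to A$, and an object $t\in P$ such that the unit $1_A$ is a retract of $m(t)$. Then $M$ defines a Morita equivalence between $A$ and $\cH(M)$.
\end{theorem}

The proof is a diagram chase in homotopy categories. For Theorem \ref{thm:main} we take $A=\cD(G)$ and $M=\cD(G/N)$, and $P$ is the category of $\cD$-modules on the space of horocycles. The role of $\sum a_ieb_i$ is played by the integral, over the flag variety, of the constant sheaves on the conjugates of $N$. The unit splits off from this integral because the flag variety has nonzero Euler characteristic.

\subsection{Acknowledgments}
The theorem, and the idea of deducing it from the horocycle correspondence and the skyscraper summand of the Springer sheaf, belong to \cite{BGO}, which builds on Mirkovi\'c--Vilonen \cite{MV}. That summand is classically obtained from the decomposition theorem \cite{BM}. Splitting it off by an intersection number, as in Proposition \ref{prop:euler}, is a known technique \cite{dCM,JMW}. Lemmas \ref{lem:formal}, \ref{lem:inv} and \ref{lem:mv} are standard, and are proved for completeness. The contribution here is Theorem \ref{thm:morita} and its verification by Zariski gluing, which together replace the descent and duality arguments of \cite{BGO}.

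Yang \cite[\S2.2]{Y} carries the descent argument over to loop groups; see also Campbell--Dhillon \cite[\S3]{CD}. Gaitsgory, Rozenblyum and Varshavsky \cite{GRV} reprove the theorem in an $\ell$-adic setting, within a general theory of induction and Jacquet functors for categorical representations. I have not seen the details of their proof, and claim no priority for any step it may share with this one.

\section{Abstract Morita Theory}

\subsection{$\infty$-categorical conventions}
We work in the symmetric monoidal $\infty$-category $\Cat$ of presentable stable $\CC$-linear categories and colimit preserving functors \cite{HA}, \cite[Vol.~I, Ch.~1]{GR}. Monoidal categories and their modules are algebras and modules in $\Cat$. Actions are written $a*c$, and $\Hom_A(M,C)$ is the DG category of $A$-linear functors. We use the following formal facts.
\begin{enumerate}
\item The forgetful functor $A\lmod\to\Cat$ preserves colimits and reflects equivalences. Every module is a colimit of free modules $A\otimes S$.
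\item Relative tensor products preserve colimits in each variable.
\item For an $A$-$A'$-bimodule $M$, the functor $M\otimes_{A'}(-)$ is left adjoint to $\Hom_A(M,-)$.
\end{enumerate}

\subsection{Projective modules and generators}

\begin{definition}
A left $A$-module $M$ is \emph{projective} if $\Hom_A(M,-)$ preserves colimits and the map $\Hom_A(M,C)\otimes S\to\Hom_A(M,C\otimes S)$ is an equivalence for all $C\in A\lmod$ and $S\in\Cat$. It is a \emph{generator} if an $A$-linear functor $F$ is an equivalence whenever $\Hom_A(M,F)$ is.
\end{definition}

The module $A$ is projective. Projectivity asks that certain maps, natural in $M$, be equivalences, so every retract of $A$ is projective too.

\begin{lemma}\label{lem:formal}
Let $M$ be projective and put $\cH=\cH(M)$.
\begin{enumerate}
\item The map $M^\vee\otimes_AC\to\Hom_A(M,C)$ is an equivalence for every $C$.
\item If $M$ is a generator, it defines a Morita equivalence between $A$ and $\cH$.
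\end{enumerate}
\end{lemma}
\begin{proof}
Consider the map in (1) and the unit $D\to\Hom_A(M,M\otimes_\cH D)$, for $D\in\cH\lmod$. By projectivity, both are maps between colimit preserving functors, and both are equivalences on free modules. So both are equivalences. By the triangle identity, $\Hom_A(M,-)$ then sends the counit to an equivalence. If $M$ is a generator, the counit is itself an equivalence.
\end{proof}

\section{Proof of Theorem \ref{thm:morita}}\label{sec:proof}

By Lemma \ref{lem:formal}(2), it suffices to show that $M$ is a generator. Let $F\colon C\to C'$ be an $A$-linear functor such that $\Hom_A(M,F)$ is an equivalence. By Lemma \ref{lem:formal}(1), $M^\vee\otimes_AF$ is an equivalence. The class of right modules $Q$ for which $Q\otimes_AF$ is an equivalence is closed under colimits and under $S\otimes(-)$. Hence $\Phi=P\otimes_AF$ is an equivalence.

Put $s=m(t)$ and consider the commutative diagram
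\[
\xymatrix@C=3.5em{
C\ar[r]^-{h}\ar[d]_F & P\otimes_AC\ar[r]^-{\mu}\ar[d]^{\Phi} & C\ar[d]^F\\
C'\ar[r]^-{h'} & P\otimes_AC'\ar[r]^-{\mu'} & C'
}
\]
in which $h,h'$ are $t\otimes(-)$ and $\mu,\mu'$ are induced by $m$. Each row composes to $s*(-)$. The outer rectangle commutes by the isomorphism $F(s*c)\simeq s*Fc$ coming from the $A$-linearity of $F$.

As $F$ is exact, we may check that it is an equivalence on homotopy categories. Choose $i\colon 1_A\to s$ and $r\colon s\to 1_A$ with $ri=\id$. For a morphism $u\colon s*c_1\to s*c_2$ in $C$ or in $C'$, define
\[
u^\flat=(r*c_2)\circ u\circ(i*c_1)\colon\ c_1\to c_2 .
\]
Then $(s*f)^\flat=(ri)*f=f$ for every $f\colon c_1\to c_2$. Also $F(u^\flat)=(Fu)^\flat$, since $F$ is $A$-linear.

\emph{$F$ is faithful.} If $Ff=0$, then $\Phi hf=h'Ff=0$, so $hf=0$. Therefore $f=(\mu hf)^\flat=0$.

\emph{$F$ is full.} Given $g\colon Fc_1\to Fc_2$, choose $v\colon hc_1\to hc_2$ with $\Phi v=h'g$. Then
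\[
F\bigl((\mu v)^\flat\bigr)=(\mu'\Phi v)^\flat=(s*g)^\flat=g .
\]

\emph{$F$ is essentially surjective.} Given $c'\in C'$, choose $z$ with $\Phi z\simeq h'c'$. Then $c'$ is a retract of $s*c'\simeq F(\mu z)$. Since $F$ is fully faithful and preserves colimits, its essential image is closed under colimits, and hence under retracts. \qed

\begin{remark}
The hypothesis is also necessary. If $M$ defines a Morita equivalence, take $P=M\otimes_{\cH(M)}M^\vee$, which the bar construction builds from $M^\vee$, and let $m$ be the evaluation equivalence.
\end{remark}

\section{Modules for the de Rham group algebra}

From now on $A=\cD(G)$, with unit the skyscraper $\delta$ at $1\in G$, and $M=\cD(G/N)$. We use the usual formalism of $\cD$-modules \cite[Vol.~II, Ch.~4]{GR}: the functors $f_*$ and $f^!$, base change, and the equivalence $\cD(Z)\otimes\cD(Z')\simeq\cD(Z\times Z')$. If $f$ is $G$-equivariant, then $f_*$ and $f^!$ are $A$-linear. If $f$ is smooth of relative dimension $n$, then $f^*=f^![-2n]$ is left adjoint to $f_*$. By base change this is an adjunction of $A$-modules when $f$ is also equivariant. For a smooth variety $Z$, the constant sheaf is $\CC_Z=\omega_Z[-2\dim Z]$.

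\subsection{$N$-invariants and gluing}

\begin{lemma}\label{lem:inv}
The module $M$ is a retract of $A$. There is an equivalence of right $A$-modules $M^\vee\simeq\cD(N\bs G)$, and convolution gives a monoidal equivalence $\cD(N\bs G/N)\simeq\cH(M)$.
\end{lemma}
\begin{proof}
Since $N$ is an affine space, $\id\to f_*f^*$ is an isomorphism for every $N$-torsor $f$. For $\rho\colon G\to G/N$, this says that $\rho^*$ and $\rho_*$ exhibit $M$ as a retract of $A$.

By base change, $\rho^*\rho_*=(-)*e$, where $e\in A$ is the direct image of $\CC_N$. So precomposition with the adjoint pair $(\rho^*,\rho_*)$ embeds $\Hom_A(M,C)$ fully faithfully in $\Hom_A(A,C)=C$, with the same essential image as $e*(-)$. If $C=\cD(Z)$ for a $G$-variety $Z$, then $e*(-)=f^*f_*$ for the torsor $f\colon Z\to N\bs Z$. This image is therefore $f^*\cD(N\bs Z)\simeq\cD(N\bs Z)$.

For $Z=G$ both embeddings are right $A$-linear, which identifies $M^\vee$. For $Z=G/N$, the composite $\cD(N\bs G/N)\to\cH(M)\hookrightarrow M$ is convolution with the skyscraper at the base point. This is $f^*$ up to a shift, so the monoidal functor $\cD(N\bs G/N)\to\cH(M)$ is an equivalence.
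\end{proof}

\begin{lemma}\label{lem:mv}
Let $Z=Z_1\cup Z_2$ be an open cover of a variety, and put $Z_{12}=Z_1\cap Z_2$. Then $\cD(Z)$ is the pushout in $\Cat$ of the direct image functors $\cD(Z_1)\leftarrow\cD(Z_{12})\to\cD(Z_2)$.
\end{lemma}
\begin{proof}
Fix $S\in\Cat$. Precomposition with direct images sends a functor $\cD(Z)\to S$ to a compatible triple $(\phi_1,\phi_{12},\phi_2)$. This operation has a right adjoint, which sends a triple to the functor
\[
z\longmapsto \phi_1(z|_{Z_1})\times_{\phi_{12}(z|_{Z_{12}})}\phi_2(z|_{Z_2}).
\]
The unit is an isomorphism by the Mayer--Vietoris triangle. For the counit, let $z$ be the direct image of $z_1\in\cD(Z_1)$. Then $z|_{Z_2}$ is the direct image of $z|_{Z_{12}}$, so $\phi_2(z|_{Z_2})\to\phi_{12}(z|_{Z_{12}})$ is an isomorphism and the fiber product is $\phi_1(z_1)$. The same holds with the indices exchanged, so the counit is an isomorphism.
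\end{proof}

\subsection{The highest weight theorem}
Let $X=G^\circ/B$ be the flag variety of the identity component $G^\circ$; we need not assume that $G$ is connected. Put $d=\dim X=\dim N$, and write $N_x=gNg^{-1}$ for $x=gB$. The space of horocycles is the variety
\[
Y=G^\circ\times^B(N\bs G)=\{(x,N_xg): x\in X,\ g\in G\},
\]
where $[g,Ng']$ corresponds to $(gB,gNg')$. The group $G$ acts on $Y$ by right translation of cosets, preserving the projection to $X$.

\begin{proposition}\label{prop:built}
The right $A$-module $P=\cD(Y)$ is built from $M^\vee$.
\end{proposition}
\begin{proof}
For $U\subset X$ open, let $Y_U\subset Y$ be its preimage. Call $U$ \emph{split} if $G^\circ\to X$ has a section over $U$. A section gives a $G$-equivariant isomorphism $Y_U\simeq U\times(N\bs G)$, so $\cD(Y_U)\simeq\cD(U)\otimes M^\vee$ by Lemma \ref{lem:inv}.

Suppose $\cD(Y_V)$ is built from $M^\vee$ and $U$ is split. Then $U\cap V$ is split, and Lemma \ref{lem:mv} presents $\cD(Y_{U\cup V})$ as a pushout of modules built from $M^\vee$. Finitely many translates of the big cell cover $X$, and they are split. The claim follows by induction.
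\end{proof}

Consider the maps
\[
X\xrightarrow{\ \iota\ }Y\xleftarrow{\ q\ }X\times G\xrightarrow{\ p\ }G,
\qquad \iota(x)=(x,N_x),\quad q(x,g)=(x,N_xg),\quad p(x,g)=g .
\]
Both $p$ and $q$ commute with right translation, so $m=p_*q^!\colon P\to A$ is right $A$-linear. Put $t=\iota_*\CC_X$.

\begin{proposition}\label{prop:euler}
The unit $\delta$ is a retract of $m(t)$.
\end{proposition}
\begin{proof}
The map $q$ is smooth of relative dimension $d$, and the preimage of $\iota(X)$ is $\tN=\{(x,g):g\in N_x\}$. By base change, $m(t)=\pi_*\CC_{\tN}[2d]$, where $\pi=p|_{\tN}$. All complexes below are regular holonomic, so we may compute with constructible sheaves.

The exponential map identifies $\tN$ with the vector bundle $G^\circ\times^B\mathrm{Lie}(N)\simeq T^*X$, with zero section $\sigma(x)=(x,1)$. The Gysin map and the restriction map
\[
\sigma_*\CC_X\longrightarrow\CC_{\tN}[2d]\longrightarrow\sigma_*\CC_X[2d]
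\]
compose to the restriction of the Thom class to the zero section, which is the Euler class $c_d(T^*X)$. Apply $\pi_*$, noting that $\pi\sigma$ is constant with value $1$. Together with the class $1\in H^0(X)$ and integration over the compact variety $X$, this gives
\[
\delta\longrightarrow H^*(X)\otimes\delta\longrightarrow m(t)\longrightarrow H^*(X)[2d]\otimes\delta\longrightarrow\delta .
\]
By the Gauss--Bonnet formula, the composite is multiplication by
\[
\int_Xc_d(T^*X)=(-1)^d\chi(X).
\]
This is nonzero, because $\chi(X)$ is the number of Bruhat cells.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma \ref{lem:inv} and Propositions \ref{prop:built} and \ref{prop:euler} verify the hypotheses of Theorem \ref{thm:morita}, and Lemma \ref{lem:inv} identifies $\cH(M)$ with $\cD(N\bs G/N)$.
\end{proof}

The corollary involves weak equivariance. For this, as in \cite{BGO}, we quote Gaitsgory's theorem, which has played no part so far.

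\begin{theorem}[\cite{G}; see also \cite{Be}]\label{thm:G}
For a complex affine algebraic group $K$, the trivial module $\Vect$ defines a Morita equivalence between $QC(K)$, under convolution, and $\Rep(K)$. The weak invariants and weak coinvariants of a $QC(K)$-module agree.
\end{theorem}

\begin{proof}[Proof of Corollary \ref{cor:main}]
By Theorem \ref{thm:G}, $\Vect$ is a projective generator over $QC(K)$. Let $L$ be a projective generator over $A$ with a commuting right action of $QC(K)$, and put $L_K=L\otimes_{QC(K)}\Vect$. Then
\[
\Hom_A(L_K,-)\simeq\Hom_{QC(K)}\bigl(\Vect,\Hom_A(L,-)\bigr),
\]
so $L_K$ is again a projective generator. By Lemma \ref{lem:formal}, $A$ is Morita equivalent to $\cH(L_K)$.

By Section \ref{sec:proof} this applies to $(L,K)=(\cD(G/N),H)$, and gives $\cH(L_K)=\cD_H(N\bs G/N)_H$. It also applies to $(L,K)=(\cD(G),G)$, where $L_K=\cU(\fg)\lmod$ and $\cH(L_K)=HC_G$. The last case is Beraldo's theorem.
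\end{proof}

\end{document}
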